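\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\VM}{\mathbb{V}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\LG}{\mathfrak{L}}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
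\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\eul}{eul}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Symplectic leaves of arbitrary Calogero-Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over each point of a Calogero-Moser space there is exactly one simple module with a nonzero invariant vector. For every finite subgroup of a symplectic group and every parameter, we prove that the symplectic leaves are the connected components of the sets where the dimension of this module is constant, and that the tangent space of a leaf is its space of self-extensions. For complex reflection groups we compute the numerical Grothendieck group of finite dimensional modules from the character table. This gives a test for cuspidality, exact in rank two, and a test for inclusions of leaf closures. We also finish the classification of the leaves for finite Coxeter groups.
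\end{abstract}

\maketitle

\section{Introduction}

This paper is about the classification of the symplectic leaves of a Calogero-Moser space $\ZC$. In type $G(\ell,1,n)$, Maksimau \cite{Mak} classified them by means of quivers. There, a point of $\ZC$ is a semisimple representation, and its leaf is determined by the dimension vector of the simple summand containing the framing. Bellamy, Maksimau and Schedler \cite{BMS} treated all wreath products, building on work of Martino \cite{Mar}.

No such quiver model is known for a general group. Bellamy \cite{Bel} and Losev \cite{Los} reduced the classification to that of the zero-dimensional leaves, or \emph{cuspidal points}, for parabolic subgroups. This reduction does not say which points are cuspidal. They were found for the infinite families of Coxeter groups by Bellamy and Thiel \cite{BeTh}, and by computer for several small exceptional groups by Bonnaf\'e and Thiel \cite{BoTh}. Ciubotaru \cite{Ciu} obtained partial results for the exceptional Weyl groups.

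Our first main result, Theorem \ref{thm:leaves}, holds for every finite subgroup $\Gamma$ of a symplectic group and every parameter. For $p\in\ZC$, let $L_p$ be the unique simple module of the symplectic reflection algebra over $p$ with $L_p^\Gamma\neq0$. It replaces the framed summand. We prove that
\begin{itemize}
\item the leaves are the connected components of the level sets of $p\mapsto\dim L_p$;
\item the tangent space at $p$ of the leaf through $p$ is $\Ext^1(L_p,L_p)$.
\end{itemize}
So $p$ is cuspidal if and only if $L_p$ has no self-extensions. Brown and Gordon \cite{BG} showed that the representation theory is constant along a leaf, and identified the open leaf with the Azumaya locus. Our theorem is a converse to the first statement and extends the second one to all leaves.

Our second main result, Theorem \ref{thm:elliptic}, concerns complex reflection groups. It identifies the classes of finite dimensional modules with an explicit space $\EC_c(W)$ of class functions, which can be read from the character table. Every Calogero-Moser family that meets this space is cuspidal, and in rank two the converse holds. Theorem \ref{thm:order} then decides, by inducing characters, which leaves lie in the closure of a given one.

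As an application, each Coxeter group of type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$ has exactly one cuspidal point, for every parameter (Theorem \ref{thm:coxeter}). Together with \cite{BeTh}, this classifies the leaves for all finite Coxeter groups. The cases $E_7$, $E_8$ and $H_4$ seem to be new. In types $E$ and $H$ we also find the closure order. In type $E$ it is governed by Harish-Chandra series of unipotent characters, in line with Bonnaf\'e's program \cite{Bon2}.

Two limits should be stated. In rank three a cuspidal point can escape the character test (Example \ref{ex:G623}), and then Theorem \ref{thm:leaves} is needed. Also, Bellamy and Thiel conjectured that cuspidal Calogero-Moser families are cuspidal Lusztig families. We confirm this in types $E_6$, $E_7$, $H_3$, $H_4$, but in type $E_8$ we do not decide whether the cuspidal family contains one extra character, $\phi_{2100,20}$. This does not affect the list of leaves.

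\section{Class functions}

Let $V$ be a complex vector space of dimension $n$ and let $W\subset\mathrm{GL}(V)$ be a finite group generated by reflections. Let $s\mapsto c_s\in\CM$ be a conjugation invariant function on the set of reflections.

\subsection{Elliptic functions}

An element $w\in W$ is \emph{elliptic} if $V^w=0$. A class function is \emph{elliptic} if it vanishes on all the other elements. For a class function $f=\sum_\chi f_\chi\chi$ and a subset $F\subset\Irr(W)$, we set $f_F=\sum_{\chi\in F}f_\chi\chi$. For $\chi\in\Irr(W)$, we set
$$
c_\chi=\sum_s\det(s)\,c_s\,\frac{\chi(s)}{\chi(1)} .
$$

\begin{defi}
Let $\EC_c(W)$ be the span of the elliptic class functions $f$ such that $c_\chi$ takes a single value on $\{\chi;\ f_\chi\neq0\}$.
\end{defi}

\begin{exemple}\label{ex:odd}
Let $W$ be of type $H_3$ or $E_7$. Then $W=W'\times\{\pm1\}$, where $W'$ is $\mathfrak A_5$ or $\mathrm{Sp}_6(2)$. The irreducible character of $W'$ of degree $4$, respectively $512$, vanishes on the elements of even order. So its two extensions $\chi,\chi'$ to $W$ vanish on reflections. Their difference is supported on the elements $-g$ with $g$ of odd order, and these are elliptic. Hence $\chi-\chi'\in\EC_c(W)$.
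\end{exemple}

\subsection{Euler classes}

Let $M$ be a finitely generated $\CM[V]\rtimes W$-module. Its \emph{Euler class} $\eul(M)$ is the character of the virtual $W$-module $\sum_i(-1)^i\Tor_i^{\CM[V]}(\CM,M)$, where $\CM$ is the residue field at $0$. Set $d(w,q)=\det_{V^*}(1-qw)$.

\begin{lem}\label{lem:eul}
$(a)$ If $\dim M<\infty$, then $\eul(M)(w)=d(w,1)\Tr(w,M)$. In particular, $\eul(M)$ is elliptic.

$(b)$ If $M$ is graded, then $\eul(M)(w)$ is the value at $q=1$ of the Laurent polynomial $d(w,q)\sum_iq^i\Tr(w,M_i)$.

$(c)$ If $\Mb$ is a finitely generated $(\CM[V]\rtimes W)[\hbar]$-module which is flat over $\CM[\hbar]$, then $\eul(\Mb/(\hbar-a)\Mb)$ does not depend on $a\in\CM$. In particular, $\eul(M)=\eul(\operatorname{gr}M)$ for a good $W$-stable filtration.
\end{lem}

\begin{proof}
Compute $\Tor$ with the Koszul complex $\Lambda^\bullet V^*\otimes M$. This gives $(a)$ and $(b)$. In $(c)$, the Koszul homology of $\Mb$ is finitely generated over $\CM[\hbar]$. The multiplicity of $\chi$ in the Euler class of any fibre is the alternating sum of the ranks of its $\chi$-multiplicity spaces. For the last claim, use the Rees module.
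\end{proof}

\section{Preliminaries on Calogero-Moser spaces}

\subsection{Symplectic reflection algebras}\label{sub:sra}

Let $(\VM,\omega)$ be a symplectic vector space of dimension $2n$ and let $\Gamma\subset\mathrm{Sp}(\VM)$ be a finite group. For a symplectic reflection $s\in\Gamma$, let $\omega_s$ be the $2$-form which equals $\omega$ on $\operatorname{Im}(1-s)$ and has kernel $\VM^s$. Fix a conjugation invariant function $c$ on the symplectic reflections. Let $\Hb_t$ be the quotient of $(\mathrm T(\VM)\rtimes\Gamma)[t]$ by the relations
$$
[u,v]=t\,\omega(u,v)+\sum_sc_s\,\omega_s(u,v)\,s\qquad(u,v\in\VM).
$$
Set $\Hb=\Hb_t/t\Hb_t$. Let $\Zb$ be its center, $\ZC=\operatorname{Spec}\Zb$ the \emph{Calogero-Moser space}, and $e=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$.

We use the following results of \cite{EG}. Symmetrization is an isomorphism $(\mathrm S(\VM)\otimes\CM\Gamma)[t]\to\Hb_t$. The ring $\Zb$ is a finitely generated domain, $\Hb$ is finite over $\Zb$, and $z\mapsto ze$ is an isomorphism $\Zb\to e\Hb e$. Over a generic point of $\ZC$, the fibre of $\Hb e$ is a simple module of dimension $|\Gamma|$.

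Symmetrization identifies $\Hb_t$ with $\Hb[t]$ as a $\CM\Gamma$-bimodule. Write the product of $\Hb_t$ as $a*b=ab+t\,\theta(a,b)+\cdots$. Then $\theta$ is a Hochschild $2$-cocycle. It vanishes when an argument lies in $\CM\Gamma$, and
\begin{equation}\label{eq:theta}
\theta(u,v)=\tfrac12\,\omega(u,v)\qquad(u,v\in\VM).
\end{equation}
For $z\in\Zb$, the map $D_z=\theta(z,\cdot)-\theta(\cdot,z)$ is a derivation of $\Hb$ that kills $\CM\Gamma$. The Poisson bracket of $\Zb$ is $\{z,z'\}=D_z(z')$.

By \cite{BG}, $\ZC$ has finitely many symplectic leaves. They are smooth, connected and locally closed, and their tangent spaces are spanned by the Hamiltonian vector fields. The zero set of a Poisson ideal is a union of leaves. A point is \emph{cuspidal} if it is a leaf. A simple $\Hb$-module lies \emph{over} $p\in\ZC$ if each $z\in\Zb$ acts on it by $z(p)$.

\subsection{The Euler form}

For finite dimensional $\Hb$-modules $L$ and $L'$, set $[L,L']=\sum_i(-1)^i\dim\Ext^i(L,L')$. The next lemma is standard.

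\begin{lem}\label{lem:koszul}
We have $\Ext^i(L,L')=0$ for $i>2n$, and $\Ext^i(L,L)$ is dual to $\Ext^{2n-i}(L,L)$. Moreover,
$$
[L,L']=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\det{}_{\VM}(1-\gamma)\,\overline{\Tr(\gamma,L)}\,\Tr(\gamma,L').
$$
\end{lem}

\begin{proof}
Equip $\Hb\otimes_{\CM\Gamma}(\Lambda^\bullet\VM\otimes L)$ with the Chevalley-Eilenberg differential. Its square is zero, because contraction with $\omega_s$ sends $\Lambda^\bullet\VM$ into $\Lambda^\bullet(\VM^s)$, where $s$ acts trivially. The associated graded complex is a Koszul complex, so we get a projective resolution of $L$. Hence $\Ext^\bullet(L,L')$ is the cohomology of $(\Lambda^\bullet\VM^*\otimes\Hom(L,L'))^\Gamma$. This gives the vanishing and the formula. For $L'=L$, the differential is the graded commutator with the element of $\VM^*\otimes\End(L)$ given by the action. So the trace of the top component of a product is a perfect pairing compatible with the differential.
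\end{proof}

\subsection{Reflection groups}

Now take $\Gamma=W$ and $\VM=V\oplus V^*$. For each reflection $s$, choose $\alpha_s\in V^*$ and $\alpha_s^\vee\in V$ with $s(y)=y-\langle y,\alpha_s\rangle\alpha_s^\vee$. We normalize $c$ so that the relations are $[x,x']=[y,y']=0$ and
$$
[y,x]=t\langle y,x\rangle-\sum_sc_s\langle y,\alpha_s\rangle\langle\alpha_s^\vee,x\rangle\,s\qquad(x,x'\in V^*,\ y,y'\in V).
$$
We write $\ZC(V,W)$ for $\ZC$ when necessary. The algebra is graded by $\deg x=1$ and $\deg y=-1$, so $\CM^\times$ acts on $\ZC$. The element $\eu=\sum_jx_jy_j+\sum_s\det(s)c_ss$, where $(x_j)$ and $(y_j)$ are dual bases, satisfies $[\eu,h]=t\deg(h)h$. Its image in $\Hb$ is central and its Hamiltonian vector field generates the $\CM^\times$-action. Hence cuspidal points are $\CM^\times$-fixed. The ring $\Zb$ is finite over $\CM[V]^W\otimes\CM[V^*]^W$, and the two factors are Poisson commutative \cite{EG}.

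For $\chi\in\Irr(W)$, let $\Delta(\chi)=\CM[V]\otimes\chi$ be the Verma module, in which $V$ kills $\chi$. The element $\eu$ acts on its degree $i$ part by $c_\chi+ti$. At $t=0$, the degree zero part $\Zb_0$ of $\Zb$ acts on $\Delta(\chi)$ by evaluation at a $\CM^\times$-fixed point. The fibres of the resulting surjection $\Irr(W)\to\ZC^{\CM^\times}$ are the \emph{families}. We denote by $z_F$ the point of a family $F$. The simple modules over $z_F$ are graded, and they are indexed by $F$ \cite{Gor}. Note that $c_\chi=\eu(z_F)$ for all $\chi\in F$.

Let $M$ be a graded $\Hb$-module, finitely generated over $\CM[V]$. Its support lies over $0\in V^*/W$, so each of its points flows to a fixed point. Hence $M=\bigoplus_FM_F$, where $M_F$ is the generalized eigenspace of $\Zb_0$ for $z_F$.

\begin{lem}\label{lem:blocks}
We have $\eul(M_F)=\eul(M)_F$.
\end{lem}

\begin{proof}
Consider the right module $R=\chi^*\otimes_{\CM[V]\rtimes W}\Hb$, where $V^*$ kills $\chi^*$. The multiplicity of $\chi$ in $\Tor_i^{\CM[V]}(\CM,M_F)$ is $\dim\Tor_i^{\Hb}(R,M_F)$. An element of $\Zb_0$ acts by the same scalar on $R$ and on $\Delta(\chi)$: both are given by its component in $\CM W$ in the decomposition $\Hb=\CM[V]\otimes\CM W\otimes\CM[V^*]$. So this $\Tor$ vanishes unless $\chi\in F$.
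\end{proof}

\subsection{Parabolic subgroups}\label{sub:parabolic}

We recall the construction of Bezrukavnikov and Etingof \cite{BE} at $t=0$; see \cite{Bel,Bon1}. We apply it on the side of $V^*$. Let $P$ be a parabolic subgroup and write $V=V_P\oplus V^P$. Set $U=(V^*)^P$ and $\Omega_P=\{\eta\in V^*;\ W_\eta\subset P\}$. Then $\ZC(V,P)=\ZC(V_P,P)\times V^P\times U$, where $c$ is restricted to $P$. Let $\ZC(V,P)^\circ$ be its open subset lying over $\Omega_P/P$.

The Dunkl embedding $x\mapsto x-\sum_sc_s\langle\alpha_s^\vee,x\rangle(\alpha_s^\vee)^{-1}s$ identifies $\Zb$ with a Poisson subalgebra of $\CM(V\times V^*)$, and the same holds for $P$. After completion at the orbit of $\eta\in\Omega_P$, the algebras of $W$ and of $P$ are matrix algebras over the same ring. This has two consequences.

\begin{itemize}
\item[(P1)] The inclusion of function fields gives a $\CM^\times$-equivariant \'etale Poisson map $j_P\colon\ZC(V,P)^\circ\to\ZC$. It identifies $\ZC(V,P)^\circ$ with $\ZC\times_{V^*/W}\Omega_P/P$.
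\item[(P2)] Assume $W_\eta=P$. Let $M'$ be a module over the algebra of $(V,P)$ on which each $y-\langle y,\eta\rangle$ is nilpotent. Then $\CM W\otimes_{\CM P}M'$ is an $\Hb$-module, on which $\Zb$ acts through $j_P$. For $m\in M'$, the action of $y$ is unchanged, and
$$
x\cdot(1\otimes m)=1\otimes xm-\sum_{s\notin P}c_s\langle\alpha_s^\vee,x\rangle(\alpha_s^\vee)^{-1}(s\otimes m).
$$
\end{itemize}

Let $p$ be a cuspidal point of $\ZC(V_P,P)$. Then $j_P(\{p\}\times V^P\times(U\cap\Omega_P))$ is dense in a leaf $\LG_{P,p}$, of dimension $2\dim V^P$. This gives a bijection between the $W$-orbits of pairs $(P,p)$ and the leaves of $\ZC$; see \cite{Bel,Los} and \cite[Theorem A]{Bon1}.

\section{Symplectic leaves}

In this section $\Gamma$ is arbitrary, as in \S\ref{sub:sra}.

\subsection{Spherical simple modules}

Let $p\in\ZC$. The $\Hb$-module $\Hb e\otimes_\Zb\CM_p$ is generated by its $\Gamma$-invariant part, which has dimension one. So it has a unique simple quotient $L_p$, and $L_p$ is the only simple module over $p$ with $eL_p\neq0$. It is the quotient of $\Hb e$ by the kernel of the pairing
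\begin{equation}\label{eq:pairing}
e\Hb\times\Hb e\longrightarrow e\Hb e=\Zb\longrightarrow\CM_p .
\end{equation}

Let $L$ be any simple module over $p$. A class $\xi\in\Ext^1(L,L)$ is represented by a derivation $\xi\colon\Hb\to\End(L)$. For $z\in\Zb$, the operator $\xi(z)$ commutes with $\Hb$, so it is a scalar. This defines a linear map
$$
\kappa\colon\Ext^1(L,L)\longrightarrow T_p\ZC,\qquad\kappa(\xi)(z)=\xi(z).
$$
The derivation $D_z$ gives a class in $\Ext^1(L,L)$, denoted by the same symbol. Its image $\kappa(D_z)$ is the Hamiltonian vector of $z$ at $p$.

\begin{lem}\label{lem:injective}
For $L=L_p$, the map $\kappa$ is injective.
\end{lem}

\begin{proof}
Let $0\to L_p\to E\to L_p\to0$ be an extension in the kernel of $\kappa$. Then $\Zb$ acts on $E$ by scalars. Choose $v\in eE$ outside the submodule $L_p$. We have $e\Hb v=\Zb v=\CM v$. Since $eL_p\neq0$, the module $\Hb v$ does not contain the submodule $L_p$. So it is a complement.
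\end{proof}

\begin{lem}\label{lem:level}
For each $k$, the set $Y_k=\{p\in\ZC;\ \dim L_p=k\}$ is locally closed and is a union of leaves. The function $p\mapsto\dim L_p$ is lower semicontinuous. The modules $L_p$ are the fibres of a vector bundle of $\Hb$-modules on the reduced variety $Y_k$.
\end{lem}

\begin{proof}
Let $I_k\subset\Zb$ be the ideal generated by all $\det(ea_ib_je)_{1\leqslant i,j\leqslant k}$ with $a_i,b_j\in\Hb$. By \eqref{eq:pairing}, its zero set is $\{p;\ \dim L_p<k\}$. Each $D_z$ is a derivation of $\Hb$ that kills $e$. So $I_k$ is a Poisson ideal, by the Leibniz rule. This proves the first two claims.

Let $h_1,\dots,h_m$ generate $\Hb$ over $\Zb$. The matrix $(eh_ih_je)$ has constant rank on $Y_k$, so its image is a subbundle of a trivial bundle. This image is the quotient of $\Hb e\otimes_\Zb\mathcal O_{Y_k}$ by the kernel of the pairing with $e\Hb$, which is an $\Hb$-submodule. Its fibre at $p$ is $L_p$.
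\end{proof}

\subsection{Contraction with a central element}

Let $L$ be a simple module over $p$. Let $C^k$ be the space of $\CM\Gamma$-bimodule maps
$$
\Hb\otimes_{\CM\Gamma}\cdots\otimes_{\CM\Gamma}\Hb\longrightarrow\End(L)\qquad(k\text{ factors})
$$
that vanish when an argument lies in $\CM\Gamma$. Since $\CM\Gamma$ is semisimple, $C^\bullet$ with the Hochschild differential $\delta$ and the cup product computes the algebra $\Ext^\bullet(L,L)$. The cocycle $\theta$ gives a class $\theta\in\Ext^2(L,L)$.

\begin{lem}\label{lem:thetan}
We have $\theta^n\neq0$ in $\Ext^{2n}(L,L)$.
\end{lem}

\begin{proof}
Fix a basis $v_1,\dots,v_{2n}$ of $\VM$. For $\varphi\in C^{2n}$, set
$$
\tau(\varphi)=\sum_{\pi\in\mathfrak S_{2n}}\sgn(\pi)\Tr\varphi(v_{\pi(1)},\dots,v_{\pi(2n)}).
$$
Suppose $\varphi=\delta\psi$. The two outer terms of $\delta\psi$ cancel in $\tau(\varphi)$, because the trace is cyclic and a cycle of length $2n$ is odd. The inner terms combine into values of $\psi$ with one argument $[v_i,v_j]\in\CM\Gamma$, and these vanish. So $\tau$ kills coboundaries. By \eqref{eq:theta}, we have $\tau(\theta^n)=n!\operatorname{Pf}(\omega(v_i,v_j))\dim L\neq0$.
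\end{proof}

For $z\in\Zb$, we use Gerstenhaber's insertion operator \cite{Ger}:
$$
(\iota_z\varphi)(a_1,\dots,a_{k-1})=\sum_{i=0}^{k-1}(-1)^i\varphi(a_1,\dots,a_i,z,a_{i+1},\dots,a_{k-1}).
$$
It maps $C^k$ to $C^{k-1}$, since $z$ commutes with $\Gamma$.

\begin{lem}\label{lem:iota}
The operator $\iota_z$ induces a derivation of degree $-1$ of $\Ext^\bullet(L,L)$. We have $\iota_z\xi=\xi(z)$ for $\xi\in\Ext^1(L,L)$, and $\iota_z\theta=D_z$.
\end{lem}

\begin{proof}
In a cup product, $z$ is inserted in one of the two factors. This gives $\iota_z(\varphi\psi)=(\iota_z\varphi)\psi+(-1)^{\deg\varphi}\varphi\,(\iota_z\psi)$. Now expand $\delta\iota_z\varphi+\iota_z\delta\varphi$. The terms with an argument $za_i$ cancel those with the argument $a_iz$. The terms where $z$ is a separate argument of $\varphi$ cancel in pairs. What remains is $z\varphi-\varphi z$, which is zero because $z$ acts on $L$ by a scalar. The last two formulas are the definitions.
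\end{proof}

\begin{prop}\label{prop:key}
Let $z\in\Zb$. If $D_z=0$ in $\Ext^1(L,L)$, then $\xi(z)=0$ for all $\xi\in\Ext^1(L,L)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:koszul}, we have $\xi\theta^n=0$. Apply $\iota_z$. Since $\iota_z\theta=0$, we get $\xi(z)\theta^n=0$. We conclude by Lemma \ref{lem:thetan}.
\end{proof}

\begin{lem}\label{lem:noncusp}
If $p$ is not cuspidal, then $[L,L]=0$.
\end{lem}

\begin{proof}
Choose $a,b\in\Zb$ with $\{a,b\}(p)=1$. The cup square of $D_a$ is the coboundary of $-\frac12D_a\circ D_a$. So multiplication by $D_a$ is a differential on $\Ext^\bullet(L,L)$. It is exact, because $\iota_b(D_a\varphi)+D_a\,\iota_b\varphi=\varphi$.
\end{proof}

\subsection{Description of the leaves}

\begin{theo}\label{thm:leaves}
Let $\Gamma\subset\mathrm{Sp}(\VM)$ be any finite group and let $c$ be any parameter. Let $p\in\ZC$ and let $\LG$ be the leaf through $p$.

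$(a)$ The map $\kappa$ is an isomorphism from $\Ext^1(L_p,L_p)$ onto $T_p\LG$. In particular, $p$ is cuspidal if and only if $\Ext^1(L_p,L_p)=0$.

$(b)$ The varieties $Y_k$ are smooth, and their connected components are the symplectic leaves of $\ZC$.

$(c)$ If $p'\in\overline\LG\smallsetminus\LG$, then $\dim L_{p'}<\dim L_p$.
\end{theo}

\begin{proof}
$(a)$ The map $\kappa$ is injective by Lemma \ref{lem:injective}. Its image contains the Hamiltonian vectors $\kappa(D_z)$, so it contains $T_p\LG$. Conversely, let $z\in\Zb$ be such that $dz$ vanishes on $T_p\LG$. Then $\{z,a\}(p)=0$ for all $a\in\Zb$, that is, $\kappa(D_z)=0$. By injectivity, $D_z=0$ in $\Ext^1(L_p,L_p)$. By Proposition \ref{prop:key}, $dz$ vanishes on the image of $\kappa$. So this image is contained in $T_p\LG$.

$(b)$ Assume $p\in Y_k$, so that $\LG\subset Y_k$. Pull back the bundle of Lemma \ref{lem:level} along a tangent vector $v\in T_pY_k$. We get a self-extension of $L_p$ whose image under $\kappa$ is $v$. Hence $T_pY_k\subset T_p\LG$ by $(a)$. Since $\LG$ is smooth, $Y_k$ is smooth at $p$ and coincides with $\LG$ near $p$. So $Y_k$ is a disjoint union of leaves which are open in $Y_k$.

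$(c)$ This follows from semicontinuity, since $\LG$ is closed in $Y_k$ by $(b)$.
\end{proof}

\begin{rema}
The space $\Ext^1(L_p,L_p)$ is the first cohomology of the complex $(\Lambda^\bullet\VM^*\otimes\End L_p)^\Gamma$. So the dimension of the leaf through $p$ is given by finite linear algebra in the module $L_p$. No generators of $\Zb$ are needed.
\end{rema}

\begin{coro}\label{coro:single}
If $L_p$ is the only simple module over $p$, then $p$ lies in the open leaf.
\end{coro}

\begin{proof}
All composition factors of $\Hb e\otimes_\Zb\CM_p$ are isomorphic to $L_p$, and its invariant part has dimension one. So it equals $L_p$, and $\dim L_p\geqslant|\Gamma|$. The generic value of $\dim L_p$ is $|\Gamma|$. Now apply Theorem \ref{thm:leaves} $(c)$.
\end{proof}

\begin{coro}\label{coro:dim4}
Assume $\dim\VM\leqslant4$. Then $p$ is cuspidal if and only if $[L_p,L_p]>0$.
\end{coro}

\begin{proof}
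If $p$ is cuspidal, then $\Ext^1(L_p,L_p)=0$. By duality, all odd $\Ext$ groups vanish. The converse is Lemma \ref{lem:noncusp}.
\end{proof}

\section{$\CM^\times$-fixed points}

From now on, $\Gamma=W$ is a complex reflection group. For finite dimensional modules, Lemmas \ref{lem:eul} and \ref{lem:koszul} give
\begin{equation}\label{eq:form}
[L,L']=\langle\eul(L'),\eul(L)\rangle_W .
\end{equation}

\subsection{Traces of Verma modules}

For $h$ of degree zero, set
$$
T_\chi(h)=\sum_{i\geqslant0}q^i\Tr(h,\Delta(\chi)_i),
$$
and set $T_\chi(h)=0$ for $h$ homogeneous of nonzero degree. For a class function $f$, set $T_f=\sum_\chi f_\chi T_\chi$. We have $T_f(w)=f(w)/d(w,q)$ for $w\in W$. These functionals are twisted traces, as studied in \cite{ES}: for $a$ homogeneous,
\begin{equation}\label{eq:twisted}
T(ab)=q^{\deg a}\,T(ba).
\end{equation}

A functional satisfying \eqref{eq:twisted} is determined by its restriction to $W$, as soon as the operators $1-q^{\pm1}w$ are invertible on $\VM$. Indeed, let $v$ lie in $V$ or $V^*$ and let $h$ be a monomial in elements of $\VM$. By \eqref{eq:twisted}, the value $T\big((v-q^{\pm1}w(v))hw\big)$ is a value of $T$ on shorter monomials. This recursion also shows that $T_\chi(h)$ is a rational function of $q$, polynomial in $t$ and $c$. In general it has a pole at $q=1$.

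\begin{prop}\label{prop:regular}
Let $f\in\EC_c(W)$. Then, at $t=0$, the function $T_f(h)$ has no pole at $q=1$ for any $h\in\Hb$.
\end{prop}

\begin{proof}
We may assume that $f$ is elliptic and that $c_\chi=\gamma$ whenever $f_\chi\neq0$. Let $\e$ be an indeterminate and let $A$ be the $\CM[\e]$-algebra with parameters $t=1$ and $\e c$. Until the last step, $T_\chi$ refers to this algebra.

\smallskip
\emph{Step 1: ordinary traces.} The algebra $A_0=A/\e A$ is the smash product of the Weyl algebra with $W$. By \cite{AFLS}, the Hochschild homology $\mathrm{HH}_1(A_0)$ is zero, and $\dim\mathrm{HH}_0(A_0)$ is the number of elliptic classes. More precisely, each elliptic class contributes one trace and the other classes contribute none. By the recursion above at $q=1$, the trace attached to an elliptic class is nonzero on that class. So the restrictions to $W$ of the traces of $A_0$ are exactly the elliptic functions. The obstructions to lifting a trace order by order in $\e$ lie in $\mathrm{HH}_1(A_0)^*=0$. Hence each trace of $A_0$ lifts to a $\CM[\e]$-linear trace $T^0\colon A\to\CM[[\e]]$.

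\smallskip
\emph{Step 2: twisting.} Put $q=e^\beta$ and $K=\CM[[\e]]((\beta))$. For such a lift, define
$$
T^\beta(h)=T^0(h\,e^{\beta\,\eu})\in\CM[[\e,\beta]],\qquad S_\chi=e^{\beta\e c_\chi}\,T_\chi .
$$
These $K$-valued functionals all satisfy \eqref{eq:twisted} and the equation $\partial_\beta T(h)=T(h\,\eu)$. The restrictions of the $S_\chi$ to $W$ form a basis of the $K$-valued class functions. Hence $T^\beta=\sum_\chi a_\chi S_\chi$ for unique $a_\chi\in K$. The differential equation gives $\partial_\beta a_\chi=0$, so $a_\chi\in\CM[[\e]]$. For $w\in W$ we get
$$
d(w,e^\beta)\,T^\beta(w)=\sum_\chi a_\chi e^{\beta\e c_\chi}\chi(w).
$$
At $\beta=0$, this says that $a=\sum_\chi a_\chi\chi$ is the elliptic function $w\mapsto d(w,1)T^0(w)$.

By Step 1 and Nakayama's lemma, the functions $a$ obtained in this way generate the $\CM[[\e]]$-module of all elliptic functions with values in $\CM[[\e]]$. In particular $f$ is a combination of them. So $\sum_\chi f_\chi S_\chi=e^{\beta\e\gamma}T_f$ takes its values in $\CM[[\e,\beta]]$. Therefore all coefficients of $T_f(h)\in\CM(q)[\e]$ are regular at $q=1$.

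\smallskip
\emph{Step 3: passing to $t=0$.} Now use the parameters $t$ and $\e c$. Each $y\in V$ acts on $\Delta(\chi)$ by an operator that is linear and homogeneous in $(t,\e)$. Let $h=x_1\cdots x_k\,w\,y_1\cdots y_k$ with arbitrary $x_i\in V^*$ and $y_i\in V$. Then $T_f(h)$ is homogeneous of degree $k$ in $(t,\e)$. Its value at $(0,1)$ is thus the coefficient of $\e^k$ in its value at $t=1$. This is regular at $q=1$ by Step 2. Such elements $h$ span the degree zero part of $\Hb$.
\end{proof}

\subsection{Cuspidal families}

For a family $F$, let $\EC_c(F)$ be the space of elliptic functions in the span of $F$.

\begin{theo}\label{thm:elliptic}
Let $W$ be any complex reflection group and let $c$ be any parameter.

$(a)$ We have $\EC_c(W)=\bigoplus_F\EC_c(F)$, and $\EC_c(F)$ is spanned by the Euler classes of the simple modules over $z_F$.

$(b)$ The map $\eul$ identifies $\EC_c(W)$ with the complexified Grothendieck group of finite dimensional $\Hb$-modules, modulo the radical of the Euler form.

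$(c)$ If $f_F\neq0$ for some $f\in\EC_c(W)$, then $z_F$ is cuspidal.

$(d)$ If $\dim V\leqslant2$, then every cuspidal point is obtained as in $(c)$.
\end{theo}

\begin{proof}
$(a)$ Since $c_\chi$ is constant on $F$, we have $\EC_c(F)\subset\EC_c(W)$. If $L$ is simple over $z_F$, then $\eul(L)\in\EC_c(F)$ by Lemmas \ref{lem:eul} and \ref{lem:blocks}. It remains to write each $f\in\EC_c(W)$ as a combination of such Euler classes.

Let $L_1,\dots,L_m$ be the simple modules over the fixed points, each with a chosen grading. Filter $\Delta(\chi)$ by the powers of the augmentation ideal of $\CM[V]^W$. The layers are finite dimensional, their degrees tend to infinity, and their composition factors are shifts of the $L_j$. So there are $m_j\in\CM((q))$ such that
$$
T_f(h)=\sum_jm_j(q)\sum_iq^i\Tr(h,(L_j)_i)\qquad(\deg h=0).
$$
The graded map $\Hb\to\prod_j\End(L_j)$ is onto. So we can choose $h$ of degree zero that acts on $L_j$ as a projector of rank one and kills the other modules. By Proposition \ref{prop:regular}, $m_j$ is then a rational function with no pole at $q=1$. Now take $h=w$, multiply by $d(w,q)$ and set $q=1$. We get $f=\sum_jm_j(1)\eul(L_j)$.

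$(b)$ By \eqref{eq:form}, the radical is the kernel of $\eul$. By Lemma \ref{lem:noncusp}, a simple module over a non-cuspidal point has Euler class zero. Cuspidal points are fixed, so the image of $\eul$ is $\EC_c(W)$ by $(a)$.

$(c)$ By $(a)$, some simple module $L$ over $z_F$ has $\eul(L)\neq0$. Then $[L,L]>0$, and Lemma \ref{lem:noncusp} applies.

$(d)$ If $z_F$ is cuspidal, take $f=\eul(L_{z_F})$. It is nonzero by Corollary \ref{coro:dim4}.
\end{proof}

In particular, if $f\in\EC_c(W)$, then each $f_F$ is elliptic. We will use this to show that certain characters belong to the same family. The next example shows that the bound in $(d)$ is sharp.

\begin{exemple}\label{ex:G623}
Let $W=G(6,2,3)$. Take $c$ generic on the diagonal reflections and zero on the others. The diagonal reflections generate $D=\mu_3^3$, and $\ZC=\Sigma^3/(W/D)$. Here $\Sigma$ is the Calogero-Moser space of $\mu_3$, a smooth surface with three fixed points $z_1,z_2,z_3$. Let $T$ be the diagonal subgroup of $W$. The stabilizer of $(z_1,z_2,z_3)$ is $T/D\simeq(\ZM/2\ZM)^2$. It acts on the tangent space by the even sign changes of the three factors, so it fixes no nonzero vector. Hence the image $z_F$ of this point is cuspidal.

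Let $E_i$ be the simple module over $z_i$. It is the regular representation of $\mu_3$, and its grading extends the action to $\mu_6$. As $W$-modules, the simple modules over $z_F$ are induced from $T$-modules $E_1\otimes E_2\otimes E_3\otimes\psi$, with $\psi$ a character of $T/D$. An elliptic element of $T$ has an entry in $\mu_3\smallsetminus\{1\}$, so its trace is zero. Therefore $\EC_c(F)=0$.
\end{exemple}

\section{Parameterization of symplectic leaves}

By \S\ref{sub:parabolic} and Theorem \ref{thm:leaves}, the leaves of $\ZC$ are parameterized by the $W$-orbits of pairs $(P,p)$, where $P$ is parabolic, $p$ is a fixed point of $\ZC(V_P,P)$, and $L_p$ has no self-extensions. We now study the closure order, and then make the list explicit for Coxeter groups. We use the same letter for a fixed point and its family.

\subsection{The closure order}

Fix such a pair $(P,p)$. Set $\LG=\LG_{P,p}$ and $r=\dim V^P$.

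\begin{prop}\label{prop:closure}
Let $f\in\EC_c(p)$ and assume $\Ind_P^Wf\neq0$. Then $z_F\in\overline\LG$ if and only if $(\Ind_P^Wf)_F\neq0$.
\end{prop}

\begin{proof}
We may assume $r>0$. Fix $\eta\in U\cap\Omega_P$. Let $Y\subset\ZC\times\CM$ be the closure of the set of points $(j_P(p,v,\hbar\eta),\hbar)$ with $v\in V^P$ and $\hbar\neq0$. Its coordinate ring $A$ is a graded domain of dimension $r+1$, with $\deg\hbar=-1$. It is finite over $\CM[V]^W[\hbar]$. By (P1), we have $A[\hbar^{-1}]=\CM[V^P][\hbar^{\pm1}]$.

\smallskip
\emph{Step 1: the fibre of $Y$ at $\hbar=0$ is the set $X$ of points of $\overline\LG$ over $0\in V^*/W$.} Let $\widetilde Y\subset\ZC\times U$ be the closure of the set of points $(j_P(p,v,\eta'),\eta')$ with $\eta'\in U\cap\Omega_P$. It is irreducible of dimension $2r$, and the projection to $\ZC$ is finite with image $\overline\LG$. So its fibre at $\eta'=0$ is $X$. Since $\CM[V]^W$ is Poisson commutative, the image of $\overline\LG$ in $V/W$ has dimension at most $r$. The map $X\to V/W$ is finite, so $\dim X\leqslant r$.

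The preimage of the line $\CM\eta$ in $\widetilde Y$ is defined by $r-1$ equations. So its components have dimension at least $r+1$, and none of them lies in $X$. By (P1), this preimage coincides with $Y$ outside $\hbar=0$. Hence it equals $Y$, which proves the claim.

It follows that $A/\hbar A$ is a product of nonzero graded rings of dimension $r$, one for each fixed point $z_F\in\overline\LG$. Let $m_F>0$ be the value at $q=1$ of $(1-q)^r$ times the Hilbert series of the factor attached to $z_F$.

\smallskip
\emph{Step 2: degeneration of modules.} Let $L$ be a graded simple module over $p$. Apply (P2) at the point $\hbar\eta$ to $L\otimes\CM[V^P]$, with $\hbar$ an invertible variable. We get a graded $\Hb\otimes_\Zb A$-module
$$
\CM W\otimes_{\CM P}\big(L\otimes\CM[V^P][\hbar^{\pm1}]\big).
$$
It is free over $A[\hbar^{-1}]$, and its fibres are isomorphic to $\Ind_P^WL$ as $W$-modules. Choose a finitely generated graded submodule $\Mb$ that generates it after inverting $\hbar$. Set $M=\Mb/\hbar\Mb$.

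Filter the fibre of $\Mb$ at $\hbar=1$ by the degree in $\CM[V^P]$. By the formula in (P2), the associated graded $\CM[V]\rtimes W$-module is induced from $L\otimes\CM[V^P]$, where $V_P^*$ acts by zero. Lemma \ref{lem:eul} now gives
$$
\eul(M)=\Ind_P^W\eul(L).
$$
If $z_F\notin\overline\LG$, then $M_F=0$. So $(\Ind_P^W\eul(L))_F=0$ by Lemma \ref{lem:blocks}.

Assume $z_F\in\overline\LG$, and let $w\in P$ be elliptic on $V_P$. Each eigenspace $N$ of $w$ on $\Mb$ is a torsion-free $A$-module. So the $r$-dimensional cycle of $N/\hbar N$ is the rank of $N$ times the cycle of $A/\hbar A$ \cite[Appendix A]{Ful}. This cycle determines the leading term of the Hilbert series. Summing over the eigenvalues and using Lemma \ref{lem:eul}, we get
$$
\eul(M_F)(w)=m_F\det{}_{V_P^*}(1-w)\Tr(w,\Ind_P^WL)=m_F\,(\Ind_P^W\eul(L))(w).
$$
The second equality holds because the conjugates of $w$ that lie in $P$ have the same eigenvalues on $V_P$ as $w$.

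\smallskip
\emph{Step 3.} By Theorem \ref{thm:elliptic}, $f$ is a combination of classes $\eul(L)$. So $(\Ind_P^Wf)_F$ is zero if $z_F\notin\overline\LG$. Otherwise it agrees with $m_F\Ind_P^Wf$ on the elliptic elements of $P$. Since $\Ind_P^Wf$ is nonzero and is supported on the conjugates of these elements, the proposition follows.
\end{proof}

\begin{theo}\label{thm:order}
Let $f\in\EC_c(p)$ with $\Ind_P^Wf\neq0$, and let $\LG_{Q,p'}$ be any leaf. Then $\LG_{Q,p'}\subset\overline{\LG_{P,p}}$ if and only if there is $w\in W$ such that
$$
{}^wP\subset Q\qquad\text{and}\qquad\big(\Ind_{{}^wP}^Q{}^wf\big)_{p'}\neq0 .
$$
\end{theo}

\begin{proof}
The map $j_Q$ is \'etale and Poisson. So the preimage of $\overline{\LG_{P,p}}$ is a union of leaf closures of dimension $2r$. The maps $j$ are compatible with inclusions of parabolic subgroups, because they come from inclusions of function fields. Hence the leaves in question are those of $\ZC(V,Q)$ labelled by the $W$-conjugates $({}^wP,{}^wp)$ with ${}^wP\subset Q$. The inclusion holds if and only if $p'$ lies in the closure of one of the corresponding leaves of $\ZC(V_Q,Q)$. Each $\Ind_{{}^wP}^Q{}^wf$ is nonzero, by transitivity of induction. Now apply Proposition \ref{prop:closure} to $Q$.
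\end{proof}

\begin{rema}
If $\dim V_P\leqslant2$, we can always take $f=\eul(L_p)$. Indeed, by the Mackey formula, the squared norm of $\Ind_P^Wf$ is the sum of the numbers $[L_{gp},L_p]$ for $g\in N_W(P)/P$. They are zero if $gp\neq p$, and positive otherwise by Corollary \ref{coro:dim4}. So, for all groups of rank two and all parameters, the character table and the families determine the leaves and their closure order.
\end{rema}

\subsection{Coxeter groups}

Let $W$ be a finite Coxeter group with $V^W=0$. Set $F_0=\{\chi\in\Irr(W);\ c_\chi=0\}$. It is a union of families.

\begin{lem}\label{lem:F0}
If $z_F$ is cuspidal, then $F\subset F_0$. If moreover $V\neq0$, then $|F|>1$.
\end{lem}

\begin{proof}
In dual orthonormal bases we have $\{\sum y_j^2,\sum x_j^2\}=4\,\eu$, by the $\mathfrak{sl}_2$-relation of \cite{BEG}. All brackets vanish at a cuspidal point, so $\eu(z_F)=0$. The second claim is Corollary \ref{coro:single}.
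\end{proof}

In type $E$ we use the following facts from \cite{Lus}. Let $W$ be the Weyl group of a split finite reductive group. For a virtual unipotent character $\rho$, let $\rho^\flat(w)$ be its scalar product with the Deligne-Lusztig character $R_w$.
\begin{itemize}
\item The map $\rho\mapsto\rho^\flat$ sends Harish-Chandra induction to induction, and $\rho^\flat$ determines the degree of $\rho$.
\item If $\rho$ is irreducible, then $\rho^\flat$ lies in the span of the Lusztig family of $\rho$, and it involves the special character of this family.
\item If $\rho$ is cuspidal, then $\rho^\flat$ is elliptic.
\end{itemize}
In types $D_4$, $E_6$, $E_7$, $E_8$, cuspidal unipotent characters exist and belong to the cuspidal Lusztig family. The characters of $W$ in this family vanish on reflections. So a cuspidal unipotent character $\lambda$ gives a nonzero element $\lambda^\flat\in\EC_c(W)$.

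\begin{theo}\label{thm:coxeter}
Let $W$ be of type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$, and let $c$ be arbitrary. Then $\ZC$ has exactly one cuspidal point. Its family is $F_0$, except that in type $E_8$ with $c\neq0$ it may be $F_0\smallsetminus\{\phi_{2100,20}\}$.
\end{theo}

\begin{proof}
The case $c=0$ is clear, so assume $c\neq0$. By Lemma \ref{lem:F0} and Theorem \ref{thm:elliptic}, it suffices to show that $\EC_c(W)\neq0$ and that $F_0$ is a single family, up to the stated exception. The set $F_0$ is read from the character tables \cite{GP}. In types $E$ and $H$, it is the cuspidal Lusztig family, together with $\phi_{2100,20}$ in type $E_8$.

\smallskip
\emph{Types $H_3$ and $E_7$.} Here $F_0$ consists of the two characters of Example \ref{ex:odd}. Their difference lies in $\EC_c(W)$. Neither of them is elliptic, so they are in the same family.

\smallskip
\emph{Types $E_6$ and $E_8$.} We have $0\neq\lambda^\flat\in\EC_c(W)$. In type $E_6$, the set $F_0$ is a family by \cite[Theorem~1.1]{Ciu}. In type $E_8$, the same theorem gives a family $F$ containing $F_0\smallsetminus\{\phi_{4480,16},\phi_{2100,20}\}$. The function $\lambda^\flat$ involves the special character $\phi_{4480,16}$ and does not involve $\phi_{2100,20}$. If $\phi_{4480,16}$ were in another family $F'$, then $\lambda^\flat_{F'}$ would be a nonzero multiple of $\phi_{4480,16}$, which is not elliptic. So $\phi_{4480,16}\in F$. The only other possible family in $F_0$ is $\{\phi_{2100,20}\}$, and it is not cuspidal.

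\smallskip
\emph{Type $H_4$.} Let $I$ be the binary icosahedral group. The rotation subgroup of $W$ is $W^+=(I\times I)/\pm1$, acting on the quaternions by $v\mapsto gvh^{-1}$. The reflection $v\mapsto-\bar v$ exchanges the two factors. The irreducible characters of $W^+$ are the $\alpha\boxtimes\beta$, where $\alpha,\beta\in\Irr(I)$ have the same central character. The extensions of $\alpha\boxtimes\alpha$ take the values $\pm\alpha(1)$ on reflections. So $F_0$ consists of the sixteen characters $\chi_{\alpha,\beta}=\Ind_{W^+}^W(\alpha\boxtimes\beta)$ with $\alpha\neq\beta$. They vanish outside $W^+$.

An element $(g,h)$ is not elliptic if and only if $g$ and $h$ have the same trace, that is, are conjugate in $I$. So $\sum a_{\alpha,\beta}\chi_{\alpha,\beta}$ is elliptic if and only if $\sum a_{\alpha,\beta}\,\alpha\beta=0$. Each product $\alpha\beta$ is a nonzero sum $\sum_\gamma n_\gamma\gamma$ of nontrivial characters $\gamma\in\{3,3',4,5\}$ of $I/\pm1=\mathfrak A_5$. For $\alpha,\beta\neq1$, we get
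$$
0\neq\chi_{\alpha,\beta}-\sum_\gamma n_\gamma\,\chi_{1,\gamma}\in\EC_c(W).
$$
No nonzero proper subsum is elliptic, because the $\gamma$ are linearly independent. So all the characters in this sum lie in one family. Finally, $3\cdot5=3+3'+4+5$. Hence the four characters $\chi_{1,\gamma}$ lie in one family, and so does all of $F_0$.

\smallskip
\emph{Type $F_4$.} Let $a,b$ be the two values of $c$. If a representation $\psi$ of $W$ is an $\Hb$-module with $V$ and $V^*$ acting by zero, then
$$
\eul(\psi)=\psi\cdot(2-2V+\Lambda^2V),
$$
and the constituents of this class lie in one family by Lemma \ref{lem:blocks}. By \cite[\S3]{Ciu}, the character $4_1$ gives such a module for all $c$. Its Euler class is $2\cdot4_1-2\cdot16_1+6_1+6_2+12_1\neq0$. If $ab(a^2-b^2)\neq0$, these five characters exhaust $F_0$.

If $ab=0$, then $F_0$ also contains two characters $\psi$ of degree $2$ and the two characters $\psi\cdot V$ of degree $8$. Both characters $\psi$ give modules as above \cite[\S3]{Ciu}, and $\psi\cdot\Lambda^2V=12_1$. So $F_0$ is again a single family. If $a=b$, then $F_0$ is the cuspidal Lusztig family, which is a family by \cite[Theorem~1.1]{Ciu}. The case $a=-b$ follows by twisting with a linear character.
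\end{proof}

The cuspidal points in types $A$, $B$, $D$ and $I_2(m)$ are known for all parameters \cite{BeTh}. So Theorem \ref{thm:coxeter} and \S\ref{sub:parabolic} give the leaves of the Calogero-Moser space of every finite Coxeter group. In types $E$ and $H$ there is at most one leaf $\LG_P$ for each class of parabolic subgroups, and the answer is as follows.

\begin{coro}
Assume $c\neq0$. The leaves and their dimensions are given in the table. The last column generates all the inclusions other than those in $\overline{\LG_1}=\ZC$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
W&P&\dim\LG_P&\text{inclusions}\\\hline
E_6&1,\ D_4,\ E_6&12,\ 4,\ 0&\LG_{E_6}\subset\overline{\LG_{D_4}}\\
E_7&1,\ D_4,\ E_6,\ E_7&14,\ 6,\ 2,\ 0&\LG_{E_6}\subset\overline{\LG_{D_4}}\\
E_8&1,\ D_4,\ E_6,\ E_7,\ E_8&16,\ 8,\ 4,\ 2,\ 0&\LG_{E_8}\subset\overline{\LG_{E_6}}\subset\overline{\LG_{D_4}}\\
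H_3&1,\ I_2(5),\ H_3&6,\ 2,\ 0&\text{none}\\
H_4&1,\ I_2(5),\ H_3,\ H_4&8,\ 4,\ 2,\ 0&\LG_{H_4}\subset\overline{\LG_{I_2(5)}}
\end{array}
$$
In particular, the cuspidal points in types $E_7$ and $H_3$ are isolated singular points.
\end{coro}

\begin{proof}
By \cite{BeTh}, there is no cuspidal point in types $A_m$ $(m\geqslant1)$, $D_5$, $D_6$, $D_7$, and there is exactly one in types $D_4$ and $I_2(5)$. With Theorem \ref{thm:coxeter}, this gives the list. For the inclusions we apply Theorem \ref{thm:order} to $1\neq P\subsetneq Q$.

In type $E$, take $f=\lambda^\flat$ with $\lambda$ cuspidal unipotent of type $P$. The component of $\Ind_P^Qf$ on a Lusztig family is $\rho^\flat$, where $\rho$ is the part of the Harish-Chandra induced character that lies in this family. Since $\rho^\flat$ determines the degree of $\rho$, this component is nonzero if and only if the family meets the series of $\lambda$. The Lusztig family $\{\phi_{2100,20}\}$ meets only the principal series, so it plays no role. By the tables in \cite{Lus}, the cuspidal family of $E_6$ meets the series of type $D_4$. That of $E_7$ meets neither the series of type $D_4$ nor those of type $E_6$. That of $E_8$ meets the series of types $D_4$ and $E_6$, but not those of type $E_7$.

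For $P=I_2(5)$, let $f$ be the difference of the two characters of degree $2$, and let $w\in P$ have order $5$. Then $f$ is supported on the classes of $w$ and $w^2$, where it takes opposite values. These elements are not conjugate in $W$, so $\Ind_P^Wf\neq0$. A character $\chi$ occurs in $\Ind_P^Qf$ if and only if $\chi(w)\neq\chi(w^2)$. This fails for the characters of degree $4$ of $H_3$, and it holds for the character $\chi_{1,3}$ of $H_4$.

For $P=H_3$, take the function $f$ of Example \ref{ex:odd}. Then $\Ind_P^Wf$ is nonzero at the longest element of $P$. It is supported outside $W^+$, where the characters in $F_0$ vanish. So its component on $F_0$ is zero.
\end{proof}

\begin{thebibliography}{AFLS}

\bibitem[AFLS]{AFLS} {\sc J. Alev, M. Farinati, T. Lambre \& A. Solotar}, {\it Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini}, J. Algebra {\bf 232}, 564--577, 2000.

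\bibitem[Bel]{Bel} {\sc G. Bellamy}, {\it Cuspidal representations of rational Cherednik algebras at $t=0$}, Math. Z. {\bf 269}, 609--627, 2011.

\bibitem[BMS]{BMS} {\sc G. Bellamy, R. Maksimau \& T. Schedler}, {\it Singularities in Calogero-Moser varieties}, arXiv:2505.13779, 2025.

\bibitem[BeTh]{BeTh} {\sc G. Bellamy \& U. Thiel}, {\it Cuspidal Calogero-Moser and Lusztig families for Coxeter groups}, J. Algebra {\bf 462}, 197--252, 2016.

\bibitem[BEG]{BEG} {\sc Y. Berest, P. Etingof \& V. Ginzburg}, {\it Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not., no.~19, 1053--1088, 2003.

\bibitem[BE]{BE} {\sc R. Bezrukavnikov \& P. Etingof}, {\it Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. {\bf 14}, 397--425, 2009.

\bibitem[Bon1]{Bon1} {\sc C. Bonnaf\'e}, {\it Automorphisms and symplectic leaves of Calogero-Moser spaces}, arXiv:2112.12405, 2021.

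\bibitem[Bon2]{Bon2} {\sc C. Bonnaf\'e}, {\it Calogero-Moser spaces vs unipotent representations}, arXiv:2112.13684, 2021.

\bibitem[BoTh]{BoTh} {\sc C. Bonnaf\'e \& U. Thiel}, {\it Computational aspects of Calogero-Moser spaces}, arXiv:2112.15495, 2021.

\bibitem[BG]{BG} {\sc K. A. Brown \& I. Gordon}, {\it Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. {\bf 559}, 193--216, 2003.

\bibitem[Ciu]{Ciu} {\sc D. Ciubotaru}, {\it One-$W$-type modules for rational Cherednik algebra and cuspidal two-sided cells}, arXiv:1503.07890, 2015.

\bibitem[EG]{EG} {\sc P. Etingof \& V. Ginzburg}, {\it Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. {\bf 147}, 243--348, 2002.

\bibitem[ES]{ES} {\sc P. Etingof \& D. Stryker}, {\it Short star-products for filtered quantizations, I}, arXiv:1909.13588, 2019.

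\bibitem[Ful]{Ful} {\sc W. Fulton}, {\it Intersection theory}, second edition, Springer, 1998.

\bibitem[GP]{GP} {\sc M. Geck \& G. Pfeiffer}, {\it Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

\bibitem[Ger]{Ger} {\sc M. Gerstenhaber}, {\it The cohomology structure of an associative ring}, Ann. of Math. {\bf 78}, 267--288, 1963.

\bibitem[Gor]{Gor} {\sc I. Gordon}, {\it Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. {\bf 35}, 321--336, 2003.

\bibitem[Los]{Los} {\sc I. Losev}, {\it Completions of symplectic reflection algebras}, Selecta Math. {\bf 18}, 179--251, 2012.

\bibitem[Lus]{Lus} {\sc G. Lusztig}, {\it Characters of reductive groups over a finite field}, Annals of Mathematics Studies {\bf 107}, Princeton University Press, 1984.

\bibitem[Mak]{Mak} {\sc R. Maksimau}, {\it Symplectic leaves of Calogero-Moser spaces of type $G(\ell,1,n)$}, arXiv:2206.06889, 2022.

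\bibitem[Mar]{Mar} {\sc M. Martino}, {\it Stratifications of Marsden-Weinstein reductions for representations of quivers and deformations of symplectic quotient singularities}, Math. Z. {\bf 258}, 1--28, 2008.

\end{thebibliography}

\end{document}
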